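\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Reg}{Reg}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Conjecture}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\large On the reduction theorem for intersections of solvable Hall subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Vdovin and Zenkov reduced to almost simple groups the conjecture that some five conjugates of a solvable $\pi$-Hall subgroup of a finite group $G$ intersect in $O_\pi(G)$. We give a short proof of the reduction from textbook facts, without Dolfi's theorem on coprime actions and without embeddings in wreath products. A separate last section uses known results on simple groups to reconcile two forms in which the hypothesis has been stated.
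\end{quote}

\section*{Introduction}

All groups, sets and vector spaces are finite, and groups act on the right. We fix a set of primes $\pi$. A \emph{$\pi$-Hall subgroup} is a $\pi$-subgroup whose index is a $\pi'$-number. The symbols $O_\pi(G)$, $\Phi(G)$, $F(G)$, $E(G)$ and $F^*(G)=F(G)E(G)$ have their usual meaning, and a \emph{component} is a subnormal quasisimple subgroup. For a section $A/B$ of $G$ and $H\le G$, we write $\Aut_H(A/B)$ for the group of automorphisms induced on $A/B$ by $N_H(A/B)=N_H(A)\cap N_H(B)$. A non-Abelian simple group is identified with its group of inner automorphisms. We put $H^G=\{H^g\mid g\in G\}$.

Let $H$ act on a set $X$. We call a point \emph{regular} if its stabilizer acts trivially on $X$, and we denote by $r(H,X)$ the number of orbits of regular points.

Our subject is the following conjecture \cite{Zenkov,VZ}.

\begin{hyp}\label{conj}
For every solvable $\pi$-Hall subgroup $H$ of a group $G$, one can find $x,y,z,t\in G$ with
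\begin{equation}\label{main}
H\cap H^x\cap H^y\cap H^z\cap H^t=O_\pi(G).
\end{equation}
\end{hyp}

Three conjugates are enough for Sylow $p$-subgroups of $p$-solvable groups, by D.\,S.\,Passman \cite{Passman}. S.\,Dolfi \cite{Dolfi} and E.\,P.\,Vdovin \cite{V07} extended this to $\pi$-Hall subgroups of $\pi$-solvable groups, through a detailed analysis of primitive solvable linear groups. E.\,P.\,Vdovin and V.\,I.\,Zenkov \cite[Theorem~1]{VZ} reduced Conjecture~\ref{conj} to almost simple groups, and Vdovin \cite{V12} did the same for arbitrary solvable subgroups. For Hall subgroups, both arguments treat the solvable radical by the Dolfi--Vdovin theorem, embed a minimal counterexample in a wreath product, and apply the theorem of \'A.\,Seress \cite[Theorem~1.2]{Seress} on asymmetric partitions.

In Sections 1 and 2 we prove the reduction without quoting any of these results. Five conjugates leave room for four vectors in a coprime module, and four vectors with trivial stabilizer can be written down with no case analysis. One lemma on products of sets then treats the Abelian and non-Abelian factors of $F^*(G)$ together. The hypothesis is needed only for the components of $G/O_\pi(G)$.

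The form of the hypothesis needs a comment. The proof in \cite{VZ} replaces $G$ by $F^*(G)H$ and uses the hypothesis there, that is, for the groups $S\Aut_H(S)$ with $S$ simple. The later statement of the theorem by its authors \cite[Theorem~1]{BVZ} assumes it for all groups between $S$ and $\Aut(S)$. Theorem~\ref{reduction} below covers both of these versions. The wording in \cite{VZ}, however, mentions only the groups $\Aut_G(A/B)$, and the passage from them to $S\Aut_H(S)$ is not discussed there. We supply it in Section~3, so the theorem is also proved as worded. This additional step, and only this step, depends on the classification of finite simple groups. We do not revisit the verification of the hypothesis for alternating and sporadic groups \cite[Theorem~2]{VZ}.

\section{Preliminary results}

We begin with some textbook facts; see \cite{Huppert,Isaacs}.

\begin{lem}\label{known}
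\begin{itemize}
\item[{\rm(a)}] A $\pi$-Hall subgroup meets each subnormal subgroup in a $\pi$-Hall subgroup, and maps onto a $\pi$-Hall subgroup of each factor group.
\item[{\rm(b)}] $C_G(F^*(G))\le F(G)$.
\item[{\rm(c)}] If an automorphism $h$ of $N$ preserves a normal subgroup $K$ of order prime to $|h|$ and centralizes $N/K$, then $N=C_N(h)K$.
\item[{\rm(d)}] A primitive solvable permutation group is a group of affine transformations of some $\mathbb F_p^d$.
\item[{\rm(e)}] If a linear group acts semiregularly on the nonzero vectors, then its Sylow subgroups are cyclic or generalized quaternion.
\end{itemize}
\end{lem}

Suppose that $H$ acts on a disjoint union $X_1\sqcup\ldots\sqcup X_n$, $n\ge1$, and permutes the sets $X_i$. Let $H_i$ be the stabilizer of $X_i$. Then $H$ acts on $X_1\times\ldots\times X_n$, viewed as the set of subsets with one point in each $X_i$. If all $|X_i|\ge2$, the actions on the union and on the product have the same kernel.

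The next lemma combines known ideas. Regular orbits serve as colours in \cite{VZ,V12}. Permuting the colours of a non-uniform colouring is the device used in L.\,Babai's proof of Seress's theorem \cite[Section~12]{Babai}. Marking a path on a basis is also a familiar way to break linear symmetry.

\begin{lem}\label{product}
If $H$ is solvable and $r(H_i,X_i)\ge5$ for all $i$, then $r(H,X_1\times\ldots\times X_n)\ge5$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. If $H$ preserves a partition of $I=\{1,\ldots,n\}$ into $m$ parts with $1<m<n$, apply induction first to each part $J$ and its stabilizer, and then to the $m$ sets $\prod_{i\in J}X_i$.

Otherwise $n=2$ or $H$ is primitive on $I$. So we may identify $I$ with $\mathbb F_p^d$, on which $H$ acts by affine maps. Take a basis $e_1,\ldots,e_d$ and define a colouring $c:I\to\mathbb Z_5$ with the (possibly empty) colour classes
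$$\{0\},\quad\{e_1\},\quad\{e_2,\ldots,e_d\},\quad\{e_1+e_2,\ldots,e_{d-1}+e_d\},\quad\text{all other vectors}.$$
An affine permutation preserving $c$ is linear and induces an automorphism of the path $e_1,e_2,\ldots,e_d$ fixing $e_1$, so it is the identity. The five classes do not all have the same size, since that would give $d=2$ and $p^2=5$. As $5$ is prime, the colourings $c+j$, $j\in\mathbb Z_5$, have different sequences of class sizes, and hence lie in different $H$-orbits.

For one index $i$ in each $H$-orbit on $I$, label five regular $H_i$-orbits on $X_i$ by the elements of $\mathbb Z_5$. Transport the labels by $H$. This is consistent, because an element taking a point of $X_i$ into $X_i$ lies in $H_i$. For $j\in\mathbb Z_5$, choose a point $\omega_j$ of the product whose $i$th coordinate has label $c(i)+j$ for every $i$. These five points lie in different orbits. An element fixing $\omega_j$ preserves $c$, so it stabilizes each $X_i$ and fixes a regular point there. Thus $\omega_j$ is regular.
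\end{proof}

Taking $X_i=\{i\}\times\mathbb Z_5$, we recover Seress's theorem.

\begin{cor}\label{colour}
A set on which a solvable group acts can be coloured with at most five colours so that every element preserving the colouring acts trivially.
\end{cor}

For a single regular orbit, the results of \cite{Seress,Dolfi,V07} are sharper than the next lemma; the point here is the short proof. The use of a normal subgroup of class two is classical \cite{Suprunenko}. The idea of choosing a first vector whose stabilizer permutes a family of eigenspaces appears in the work of Z.\,Halasi and K.\,Podoski \cite{HP}.

\begin{lem}\label{linear}
If a solvable $p'$-group $H$ acts linearly on a vector space $V\ne0$ over $\mathbb F_p$, then $r(H,V^4)\ge5$.
\end{lem}

\begin{proof}
We may assume that $H$ is faithful, and we use induction on $\dim V$. If $H$ permutes the summands of a proper decomposition $V=V_1\oplus\ldots\oplus V_n$, apply Lemma~\ref{product} to the sets $V_i^4$. So we may assume that $V$ is homogeneous for every normal subgroup of $H$.

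Let $B$ be maximal among the normal subgroups of $H$ that are nilpotent of class at most two, and put $Z=Z(B)$. Then $C_H(B)=Z$. Indeed, otherwise $C_H(B)/Z$ contains an Abelian minimal normal subgroup $Y/Z$ of $H/Z$, and $BY>B$ has class at most two. Since $V$ is homogeneous for $Z$, the group $Z$ spans a field of endomorphisms of $V$. Over this field $B$ is linear and $Z$ consists of scalars.

Choose $w\ne0$ with $A=C_B(w)$ as large as possible. Then $A\cap Z=1$, so $A$ is Abelian. Put $W=C_V(A)$ and $C=C_B(A)$. By the choice of $w$, the nilpotent group $C/A$ is semiregular on $W\setminus\{0\}$. By Lemma~\ref{known}(e) it has two generators, say $C=\langle A,a,b\rangle$.

Let $T$ be a right transversal for $C$ in $B$ with $1\in T$. An element $x\in A$ acts on $Wt$ as the scalar $[t,x]$. The characters $x\mapsto[t,x]$, $t\in T$, are distinct, so the sum of the spaces $Wt$ is direct. The group $D=C_H(w)$ normalizes $A=B\cap D$ and $C$. It therefore stabilizes $W$ and permutes the other spaces $Wt$. There are seven nonzero triples in $\{0,1\}^3$. By Corollary~\ref{colour}, we can assign such a triple $(\alpha_t,\beta_t,\gamma_t)$ to each $Wt$, $t\ne1$, so that an element of $D$ preserving the assignment stabilizes every $Wt$. Consider the four vectors
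$$w,\qquad wa+\sum_{t\ne1}\alpha_t\,wt,\qquad wb+\sum_{t\ne1}\beta_t\,wt,\qquad\sum_{t\ne1}\gamma_t\,wt.$$

Suppose that $h\in H$ fixes all four. Then $h\in D$, and $h$ preserves the assignment, since it takes nonzero components to nonzero components. So $h$ stabilizes every $Wt$, and hence fixes $wa$, $wb$ and every $wt$. For $g\in B$, the element $h$ fixes $wg$ if and only if $Ag^h=Ag$. Thus $h$ centralizes $C/A$, and for $c\in C$, $t\in T$ we obtain
$$A(ct)^h=Act^h=cAt^h=cAt=Act.$$
Hence $[B,h]\le A$. But $[B,h]$ is normal in the nilpotent group $B$, and $A\cap Z=1$, so $[B,h]=1$. Therefore $h\in Z\cap D=1$, and we have found a nonzero regular point of $V^4$.

Finally, $SL_4(p)$ acts on $V^4$ by forming linear combinations of the entries. This action commutes with $H$ and fixes only the zero point. It preserves the set $R$ of regular points, and the centralizer of $H$ in $\Sym(R)$ is isomorphic to $H\wr\Sym_m$, where $m=r(H,V^4)$. If $m\le4$, this centralizer is solvable, so the perfect group $SL_4(p)$ fixes $R$ pointwise. This is a contradiction.
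\end{proof}

\section{Reduction to an almost simple group}

Let $H$ be a $\pi$-Hall subgroup of $G$. Following \cite{VZ}, we say that the pair $(G,H)$ satisfies {\bf(Orb)} if the four-tuples $(H^x,H^y,H^z,H^t)$ with property \eqref{main} form at least five $H$-orbits. Since $N_H(H^x)=H\cap H^x$, this means that $r(H,(H^G)^4)\ge5$.

The papers \cite{V12,BVZ} count cosets instead of conjugates. For any subgroup $H$, put $\Reg_H(G,5)=r(H,\Omega^4)$, where $\Omega$ is the set of right cosets of $H$ in $G$. We say that $(G,H)$ satisfies {\bf(Reg)} if $\Reg_H(G,5)\ge5$.

Let $Q_1,\ldots,Q_k$ be the components of $G/O_\pi(G)$, where possibly $k=0$. Put $S_i=Q_i/Z(Q_i)$ and $M_i=\Aut_H(S_i)$. By Lemma~\ref{known}(a), $M_i$ is a $\pi$-Hall subgroup of the almost simple group $S_iM_i$.

\begin{teo}\label{reduction}
Let $H$ be a solvable $\pi$-Hall subgroup of $G$, and suppose that every pair $(S_iM_i,M_i)$ satisfies {\bf(Orb)}. Then \eqref{main} holds for some $x,y,z,t\in G$, and $(G,H)$ satisfies {\bf(Orb)} unless $H$ is normal in $G$. The same is true with {\bf(Reg)} in place of {\bf(Orb)} throughout.
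\end{teo}

\begin{proof}
We may assume that $O_\pi(G)=1$ and $H\ne1$. Put $N=F^*(G)$. The subgroups $\Phi(N)\le F(G)$ are $\pi'$-groups. By Lemma~\ref{known}(b),(c), $H$ acts faithfully on $N$, and hence on $N/\Phi(N)$. Since $\Phi(N)$ contains $\Phi(F(G))$ and $Z(E(G))$, we have
$$N/\Phi(N)=V\times S_1\times\ldots\times S_k,$$
where $V$ is an Abelian $\pi'$-group with elementary Abelian Sylow subgroups.

It suffices to find five suitable four-tuples in $HN/\Phi(N)$: they lift to $G$, because $H\cap\Phi(N)=1$. As $V=C_V(H)\times[V,H]$, we may also discard $C_V(H)$. So we may assume that
$$G=HN,\qquad N=V\times S_1\times\ldots\times S_k,\qquad C_H(N)=1,\qquad C_V(H)=1.$$

Let $V_1,\ldots,V_l$ be the nontrivial Sylow subgroups of $V$, and put $\Omega_i=M_i^{S_i}$. Conjugation gives an action of $H$ on
$$V_1\sqcup\ldots\sqcup V_l\sqcup\Omega_1\sqcup\ldots\sqcup\Omega_k,$$
in which $h$ takes $M_i^s$ to $M_j^{s^h}$ when $S_i^h=S_j$. The stabilizer of $\Omega_i$ acts on it as $M_i$, and $M_i$ is faithful there by {\bf(Orb)}. Since $C_H(N)=1$, the action of $H$ on the union is faithful. The sets $V_j^4$ satisfy the condition of Lemma~\ref{product} by Lemma~\ref{linear}, and the sets $\Omega_i^4$ satisfy it by hypothesis. Hence $H$ has at least five orbits with trivial stabilizer on $\Omega^4$, where $\Omega=V\times\Omega_1\times\ldots\times\Omega_k$.

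For $x=vs_1\cdots s_k\in N$, consider the map
$$H^x\longmapsto(v,M_1^{s_1},\ldots,M_k^{s_k})\in\Omega.$$
It is well defined. Indeed, $M_i^{s_i}=\Aut_{H^x}(S_i)$; and if $x$ normalizes $H$, then $[x,H]\le H\cap N\le S_1\times\ldots\times S_k$, so $v\in C_V(H)=1$. The map is surjective and commutes with $H$. Taking preimages, we obtain five four-tuples of conjugates of $H$ which lie in different orbits and have trivial stabilizers in $H$. These satisfy \eqref{main}, and {\bf(Orb)} follows.

For {\bf(Reg)}, let $\Omega_i$ be the set of right cosets of the core-free subgroup $M_i$ in $S_iM_i$, and use the map $Hx\mapsto(v,M_1s_1,\ldots,M_ks_k)$. It is well defined because $H\cap N=\prod_i(H\cap S_i)$, and the rest of the argument is unchanged.
\end{proof}

Each $S_i$ is isomorphic to a component of the factor group of $G$ by its solvable radical. Also $\Reg_H(G,5)=|G:H|^4$ when $H$ is normal. So the {\bf(Reg)} version contains \cite[Theorem~1]{BVZ}, where $H\ne G$ is understood.

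\section{The hypothesis on almost simple groups}

Condition {\bf(CI)}$_\pi$ of \cite{VZ} requires that, for every non-Abelian factor $A/B$ of every composition series of $G$, the group $L=\Aut_G(A/B)$ satisfy Conjecture~\ref{conj} and {\bf(Orb)} for its solvable $\pi$-Hall subgroups $M$. Here $M$ may be conjugated by all of $L$. The proof in \cite{VZ} and the proof above both need conjugation by the socle $S$. There is no difference when $M^L=M^S$. We know no elementary argument for the remaining case, and settle it with the following known results.

\begin{lem}\label{simple}
Let $L$ be an almost simple group with socle $S$ and a solvable $\pi$-Hall subgroup $M$.
\begin{itemize}
\item[{\rm(a)}] {\rm\cite{BThesis,BLinear}} If $S$ is linear, unitary or symplectic, then $\Reg_R(SR,5)\ge5$ for every maximal solvable subgroup $R$ of $\Aut(S)$.
\item[{\rm(b)}] {\rm\cite{V13}} If $S$ is an exceptional group of Lie type, then some four conjugates of $M$ intersect trivially.
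\item[{\rm(c)}] {\rm\cite[Theorem~1.1 and its proof]{RV}} The intersections of $S$ with the $\pi$-Hall subgroups of $L$ form one $S$-class if $2\notin\pi$, at most two if $3\notin\pi$, and at most four if $S$ is not symplectic.
\item[{\rm(d)}] {\rm\cite{Burness}} If $S=P\Omega_8^+(q)$ and $Y$ is a core-free maximal subgroup of $L$ whose coset action is not equivalent to a subspace action, then some four conjugates of $Y$ intersect trivially.
\end{itemize}
\end{lem}

\begin{lem}\label{socle}
In this notation, if $M^L\ne M^S$, then $(SM,M)$ satisfies {\bf(Orb)}.
\end{lem}

\begin{proof}
Put $X=SM$ and $K=M\cap S$, and note that $M\ne1$. Each of the following conditions implies {\bf(Orb)} for $(X,M)$.
\begin{itemize}
\item[(i)] \emph{Four members of $M^S$ intersect trivially.} Write them as $M,M',M'',M'''$, with the last three different from $M$ and repetitions allowed. As in \cite{VZ}, insert $M$ into $(M',M'',M''')$ in each of four places, or repeat $M'$. This gives five inequivalent tuples.
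\item[(ii)] \emph{Five members of $M^S$ intersect trivially, and $|M|$ is odd.} By (i) we may take them distinct, with $M$ among them. An $M$-orbit contains at most three of the $24$ orderings of the other four.
\item[(iii)] \emph{$N_X(M)\le R\le\Aut(S)$, where $R$ is solvable and $\Reg_R(SR,5)\ge5$.} Take preimages of regular points under the $M$-equivariant surjection $M^s\mapsto Rs$, $s\in S$.
\end{itemize}

If $|M|$ is even, then $N_X(M)$ is solvable by the Feit--Thompson theorem. So Lemma~\ref{simple}(a) gives (ii) or (iii) for linear, unitary and symplectic $S$. For exceptional $S$, Lemma~\ref{simple}(b) applied to $X$ gives (i).

Let $S$ be any other simple group. The class $K^S$ is fixed by $M$, so the length of its $L$-orbit is a $\pi'$-number. By Lemma~\ref{simple}(c) this length is $1$, and $L=N_L(K)S$. Suppose that $X\unlhd L$. Then for $g\in N_L(K)$ the subgroups $M$ and $M^g$ are $\pi$-Hall, hence conjugate, in the $\pi$-separable group $N_X(K)$. This gives $M^L=M^S$, a contradiction.

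Thus $X/S$ is a non-normal Hall subgroup of $L/S$, and $\Out(S)$ is not nilpotent. Among the remaining groups this forces $S=P\Omega_8^+(q)$, $q=p^f$, with $\Out(S)\le\Sym_4\times\mathbb Z_f$. Non-normality also implies that $\pi$ contains exactly one prime $r\in\{2,3\}$, and that $X$ involves a triality if $r=3$.

Suppose that $p\ne r$. A maximal subgroup $Y\ge M$ of $X$ is core-free and has index prime to $r$. Its coset action is not equivalent to a subspace action. For $r=2$ this holds because a Sylow $2$-subgroup of $\Omega_8^+(q)$ is irreducible. For $r=3$, the only maximal subspace subgroups are the parabolic subgroups of types $P_2$ and $P_{1,3,4}$ \cite{Kleidman}, whose indices are divisible by $(q^6-1)/(q-1)$ and hence by $3$. So Lemma~\ref{simple}(d) gives (i).

Suppose that $p=r$. Then $K$ contains a Sylow $p$-subgroup $U$ of $S$, so by Tits's lemma $O^{p'}(P)\le K\le P$ for a parabolic subgroup $P$. Since $6\nmid|K|$, this $P$ is a Borel subgroup. Hence $U=O_p(K)$ and $N_X(M)\le R=N_X(U)$. Let $D$ be the normalizer in $R$ of the opposite subgroup $U^-$. It acts on the $U$-conjugates of $U^-$ as it acts on $U$. Further, $D$ consists of products of diagonal, field and graph automorphisms, and acts faithfully on $U/U'\simeq\mathbb F_q^4$ by monomial semilinear maps. Put the central node last, and let $\zeta$ generate $\mathbb F_q^*$. The vectors
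$$(1,1,1,1),\qquad(1,1,0,0),\qquad(\zeta,0,0,0)$$
have trivial common stabilizer in $D$. Their six orderings lie in different $D$-orbits, since their supports have different sizes. So $\Reg_R(X,5)\ge6$, and (iii) holds.
\end{proof}

\begin{teo}[{\cite[Theorem~1]{VZ}}]
Suppose that $G$ satisfies {\bf(CI)}$_\pi$ and has a solvable $\pi$-Hall subgroup $H$. Then \eqref{main} holds for some $x,y,z,t\in G$. If $G$ is not solvable, then $(G,H)$ satisfies {\bf(Orb)}.
\end{teo}

\begin{proof}
Condition {\bf(CI)}$_\pi$ passes to factor groups and $O_\pi(G)$ is solvable, so we may assume that $O_\pi(G)=1$. Fix $i$, let $A$ be the product of the $H$-conjugates of $Q_i$, and put $B=C_A(Q_i)$. Then $A/B\simeq S_i$ is a composition factor of $G$, and $N_G(A/B)=N_G(A)\cap N_G(Q_i)$.

As $H$ is transitive on the components of $A$, we have $N_G(A)=N_G(A/B)H$. So $|N_G(A/B):N_H(Q_i)|=|N_G(A):H|$ is a $\pi'$-number, and $M_i$ is a $\pi$-Hall subgroup of $L=\Aut_G(A/B)$. The pair $(S_iM_i,M_i)$ now satisfies {\bf(Orb)}: by {\bf(CI)}$_\pi$ if $M_i^L=M_i^{S_i}$, and by Lemma~\ref{socle} otherwise. Hence Theorem~\ref{reduction} applies.

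It remains to see that $H\ne1$ when $G$ is not solvable. Otherwise every group $\Aut_G(A/B)$ would have a trivial $\pi$-Hall subgroup, and so only one four-tuple, contrary to {\bf(CI)}$_\pi$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Babai} L.\,Babai, Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed, arXiv:2110.08492.

\bibitem{BThesis} A.\,A.\,Baykalov, \emph{Intersection of conjugate solvable subgroups in finite classical groups}, PhD thesis, University of Auckland, 2021; see also arXiv:1703.00124.

\bibitem{BLinear} A.\,A.\,Baykalov, Base sizes for finite linear groups with solvable stabilisers, arXiv:2408.08510.

\bibitem{BVZ} A.\,A.\,Baykalov, E.\,P.\,Vdovin, V.\,I.\,Zenkov, Intersection of solvable Hall subgroups in finite groups, arXiv:2101.04542.

\bibitem{Burness} T.\,C.\,Burness, On base sizes for actions of finite classical groups, J. London Math. Soc. (2) 75 (2007), 545--562.

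\bibitem{Dolfi} S.\,Dolfi, Large orbits in coprime actions of solvable groups, Trans. Amer. Math. Soc. 360 (2008), 135--152.

\bibitem{HP} Z.\,Halasi, K.\,Podoski, On the orbits of solvable linear groups, arXiv:0707.2873; Every coprime linear group admits a base of size two, arXiv:1212.0199.

\bibitem{Huppert} B.\,Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Isaacs} I.\,M.\,Isaacs, \emph{Finite Group Theory}, Amer. Math. Soc., 2008.

\bibitem{Kleidman} P.\,B.\,Kleidman, The maximal subgroups of the finite 8-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups, J. Algebra 110 (1987), 173--242.

\bibitem{Passman} D.\,S.\,Passman, Groups with normal solvable Hall $p'$-subgroups, Trans. Amer. Math. Soc. 123 (1966), 99--111.

\bibitem{RV} D.\,O.\,Revin, E.\,P.\,Vdovin, On the number of classes of conjugate Hall subgroups in finite simple groups, J. Algebra 324 (2010), 3614--3652.

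\bibitem{Seress} \'A.\,Seress, The minimal base size of primitive solvable permutation groups, J. London Math. Soc. (2) 53 (1996), 243--255.

\bibitem{Suprunenko} D.\,A.\,Suprunenko, \emph{Matrix Groups}, Amer. Math. Soc., 1976.

\bibitem{V07} E.\,P.\,Vdovin, Regular orbits of solvable linear $p'$-groups, Sib. Electron. Math. Rep. 4 (2007), 345--360.

\bibitem{V12} E.\,P.\,Vdovin, On the base size of a transitive group with solvable point stabilizer, J. Algebra Appl. 11 (2012); corrected version, arXiv:1011.4341.

\bibitem{V13} E.\,P.\,Vdovin, On intersections of solvable Hall subgroups in finite simple exceptional groups of Lie type, Tr. Inst. Mat. Mekh. 19:3 (2013), 62--70; arXiv:1303.0936.

\bibitem{VZ} E.\,P.\,Vdovin, V.\,I.\,Zenkov, On the intersections of solvable Hall subgroups in finite groups, arXiv:0812.3204.

\bibitem{Zenkov} V.\,I.\,Zenkov, On the intersections of solvable Hall subgroups in finite nonsolvable groups, Tr. Inst. Mat. Mekh. 13:2 (2007), 86--89.

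\end{thebibliography}

\end{document}
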